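\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Prf}{\mathsf{Prf}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Least}{\mathsf{Least}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\num}[1]{\underline{#1}}

\begin{document}
\title{Explicit Solovay Sentences beyond Peano Arithmetic}
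\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F.~Pakhomov proved Solovay's completeness theorem for $\PA$ using explicit
sentences about the sizes of least proofs of contradiction. He conjectured
that evaluations of this kind work for all finitely axiomatizable extensions
of $\mathsf{I\Delta_0+Exp}$. We prove the conjecture, with his sentences
unchanged. After a change of scale they work for every elementarily presented
extension of $\mathsf{I\Delta_0+Exp}$, and they can be merged into one
evaluation that serves all modal formulas. For $\mathsf{I\Delta_0+\Omega_1}$
we obtain conditional results in both directions. Its provability logic is
$\GL$ if it proves that certain finite consistency statements are provable
whenever true. Its provability logic is strictly larger than $\GL$ if
$\mathsf{I\Delta_0+Supexp}$ proves a form of Pudl\'ak's conjecture and a form
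of the feasible disjunction property.
\end{abstract}

\section{Introduction}

R.~Solovay \cite{Sol76} showed that the modal principles of provability in
$\PA$ are exactly the theorems of the G\"odel--L\"ob logic $\GL$. He
represented the worlds of a finite Kripke model by self-referential
sentences. D.~de~Jongh, M.~Jumelet and F.~Montagna \cite{JJM91} extended the
theorem, again by self-reference, to theories containing
$\EA=\mathsf{I\Delta_0+Exp}$. The recent proof of J.~Becker and
B.~Sierra~Miranda \cite{BS26} replaces Kripke models by failed proof searches
and otherwise stays with Solovay's method.

F.~Pakhomov \cite{Pak17} found sentences for $\PA$ whose definition involves
no fixed points. They record the residue of $\log^\star x$, where $x$ is the
least proof of a contradiction in some theory $\PA+\Diamond^k\top$. His
verification uses the Injecting Inconsistencies Theorem
\cite{Haj84,Sol89,KP89,VV94}, and through it the Omitting Types Theorem,
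formalized in $\mathsf{ACA_0}$. This is what confines it to $\PA$. He
conjectured that such evaluations give completeness for all finitely
axiomatizable extensions of $\EA$, and asked which provability predicates the
method can handle.

We prove this conjecture and go beyond it (Theorem~\ref{main}). Pakhomov's
sentences work verbatim for every finitely axiomatizable extension of $\EA$,
and their properties are provable in $\EA$. For an arbitrary elementarily
presented extension it suffices to replace $\exp$ by a fixed iterate
$\exp^d$. No single $d$ serves all presentations (Appendix~\ref{appB}). We
also give one explicit evaluation that works for all non-theorems of $\GL$ at
once (Theorem~\ref{uniform}). The provability logics of these theories were
already known. What is new is that fixed-point-free sentences witness
completeness throughout this range.

For example, let $\T$ be any consistent finitely axiomatizable extension of
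$\EA$. For $i=0,1$ consider
\[
\exists x\,\bigl(x\text{ is the least $\T$-proof of }0=1\ \land\
\log^\star x\equiv i \pmod 2\bigr).
\]
These two $\Sigma_1$-sentences exclude each other, and our argument shows
that each is consistent with $\T$.

The proof uses no models of arithmetic. We compare the upper bound on proofs
of finite consistency statements, due to P.~Pudl\'ak \cite{Pud86} and
formalized by R.~Verbrugge and A.~Visser \cite{VV94}, with the finite G\"odel
sentence of H.~Friedman and Pudl\'ak (see \cite[Section~3]{Pud17}). The same
bounds underlie the model-theoretic theorems cited above. The Diagonal Lemma
thus occurs in the verification, as it does in \cite{Pak17}, but not in the
evaluations.

One would most like to remove exponentiation altogether. Whether $\GL$ is the
provability logic of $\BA=\mathsf{I\Delta_0+\Omega_1}$ is a long-standing
problem \cite{BV06}. A.~Berarducci and Verbrugge \cite{BV93} embedded certain
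classes of trees in $\BA$, and observed that provable $\Sigma_1$-completeness
would give a positive answer. We do not settle this problem. We show that
provable completeness for finite consistency statements is already enough.
In the other direction, we exhibit formulas outside $\GL$ that are valid for
$\BA$ under hypotheses from proof complexity (Theorem~\ref{bounded}).

\section{Preliminaries}\label{prelim}

For $\GL$ and arithmetical evaluations see \cite{Boo95}. Every non-theorem of
$\GL$ fails at the root of a model on a finite irreflexive transitive tree
$(W,\prec)$ \cite{Seg71}. The \emph{height} $h(a)$ of a world is $0$ for a
leaf, and is $\max\{h(b)+1\mid a\prec b\}$ otherwise.

We code syntax as in \cite{Pak17}. Proofs are Hilbert-style, the number $x$
codes a binary string of length $\log x$, and $\num{x}$ is the binary numeral
of $x$. ``A proof $\le y$'' is a proof with G\"odel number at most $y$. We put
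$\exp(x)=2^x$, $\exp^\star(j)=\exp^j(0)$,
$\log^\star x=\max\{j\mid\exp^\star(j)\le x\}$ and
$\omega_c(x)=2^{(\log x+2)^c}$. The theory $\EA^+=\mathsf{I\Delta_0+Supexp}$
asserts that $\exp^\star$ is total.

An arithmetical theory $\T$ comes with a \emph{presentation}, a formula
defining its axioms. It is \emph{elementary} if it is $\Delta_0(\exp)$. The
symbols $\Box,\Diamond$ refer to provability in $\T$, and $\bot$ is $0=1$. A
dot over a variable under $\Box$ means that its numeral is substituted. For a
theory $\U$ we write
\[
\Con_\U(x)\leftrightharpoons\forall y<x\,\lnot\Prf_\U(y,\gn{\bot}),\qquad
\Least_\U(x)\leftrightharpoons\Prf_\U(x,\gn{\bot})\land\Con_\U(x).
\]
We put $\T_k=\T+\Diamond^k\top$ and shorten the subscript $\T_k$ to $k$.
Provably, $\Con(\T_k)\leftrightarrow\lnot\Box^{k+1}\bot$. We say that $\T$ has
\emph{infinite height} if all $\T_k$ are consistent. This holds for every
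$\Sigma_1$-sound $\T$.

A theory $\T$ has \emph{small reflection} if, for every sentence $A$,
\[
\BA\vdash\forall x\,\Box\,\forall y\le\dot x\,(\Prf_\T(y,\gn{A})\to A).
\]
Verbrugge and Visser proved that $\BA$ has small reflection
\cite[Theorem~4.20]{VV94}. The property passes from $\T$ to $\T+A_0$: turn a
$(\T+A_0)$-proof of $A$ into a $\T$-proof of $A_0\to A$ in polynomial time,
and reflect on the latter. We present finitely axiomatizable extensions of
$\EA$ as $\mathsf{I\Delta_0}$ plus finitely many axioms, so they all have small
reflection. So do the finite extensions of $\PA$ \cite[Appendix~B]{Pak17}.

We treat three settings together. Each specifies theories
$\B\subseteq\St\subseteq\T$, bounding functions $g_c$ ($c\ge1$), and a
\emph{step function} $G$. Bounds are obtained in $\B$, and the construction is
verified in $\St$. The number $d$ will be chosen later.
\begin{enumerate}
\item[(I)] $\T\supseteq\EA$ has a polynomial-time presentation with small
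reflection. Here $\B=\BA$, $\St=\EA$, $g_c=\omega_c$ and $G=\exp$.
\item[(II)] $\T\supseteq\EA$ has an arbitrary elementary presentation. Here
$\B=\St=\EA$, $g_c=\exp^c$ and $G=g_d$.
\item[(III)] $\T=\BA$, and we assume that
\begin{equation}\tag{$\Sigma$}
\BA\vdash\forall x\,(\Con_k(x)\to\Box\,\Con_k(\dot x))\quad\text{for all }k.
\end{equation}
Here $\B=\St=\BA$, $g_c=\omega_c$ and $G=g_d$.
\end{enumerate}
We call the numbers $G^j(0)$ \emph{markers} and put
$\lev(x)=\max\{j\mid G^j(0)\le x\}$. Thus $\lev(x)=\log^\star x$ in (I), and
$\lev(x)=\lfloor(\log^\star x)/d\rfloor$ in (II). The relations $z=G(x)$,
``$x$ is a marker'' and $\lev(x)\equiv i\pmod m$ are decidable in polynomial
time, uniformly in $d,i,m$. We represent them by formulas having $d,i,m$ as
parameters.

A composition of bounding functions is majorized by a bounding function. We
use the following four facts. The first two are standard
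\cite{Par71,WP87,HP93}.
\begin{enumerate}
\item[(F1)] \emph{Parikh's theorem.} If
$\B\vdash\forall\vec x\,\exists y\,\theta$, where the quantifiers of $\theta$
are bounded using the functions $g_c$, then
$\B\vdash\forall\vec x\,\exists y\le g_c(\max\vec x)\,\theta$ for some $c$.
\item[(F2)] $\B\vdash\theta(\vec x)\to\Box\theta(\dot{\vec x})$ for every
$\Sigma^b_1$-formula $\theta$, and, if $\B=\EA$, for every
$\Delta_0(\exp)$-formula. In particular this applies to proof predicates.
\item[(F3)] $\B\vdash\forall x\,\Box_\U\Con_\U(\dot x)$ for every $\U=\T+A$.
\item[(F4)] For every $k$ there is $c$, independent of $d$, such that $\St$
proves: if $\Con_k(x)$, then $\Con_k(\num{x})$ has a $\T$-proof
$\le g_c(G(x))$.
\end{enumerate}
In (I) and (III), fact (F3) is small reflection for $\U$, applied to $\bot$.
In (II), either $\Con_\U(x)$ holds and (F2) applies, or $\U$ is inconsistent.
Fact (F4) follows from (F1) together with (F2) in (II), and together with
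$(\Sigma)$ in (III). In (I), if $z=\exp(x)$, then $\Con_k(x)$ is a
polynomial-time property of $z$. Hence
$\BA\vdash z=\exp(x)\land\Con_k(x)\to\Box\Con_k(\dot x)$, and (F1) gives the
bound.

In (II) these arguments go through with the code of the additional axiom $A$
as a free variable. So in (II) the constants supplied by (F1) do not depend on
$A$ or $k$, provided that the argument of $g_c$ exceeds this code.

\section{Proof of the Completeness Theorem}\label{proofsec}

\begin{theorem}\label{main}
Let $\T$ be as in \textup{(I)}, \textup{(II)} or \textup{(III)}. Let
$\mathbf M$ be a model on a finite irreflexive transitive tree with root $r$
of height $h$, and let $\mathbf M,r\nVdash\varphi$. Then the evaluation
$f_{\mathbf M}$ defined below satisfies
\[
\St\vdash\Diamond^h\top\land\Box^{h+1}\bot\to\lnot f_{\mathbf M}(\varphi).
\]
If $\T_h$ is consistent, then $\T\nvdash f_{\mathbf M}(\varphi)$. Here $d$ is
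any sufficiently large number. The required size depends only on the
presentation of $\T$ in \textup{(II)}, and only on $h$ in \textup{(III)}.
\end{theorem}

So these evaluations give completeness of $\GL$ whenever $\T$ has infinite
height. If instead $n$ is least with $\T\vdash\Box^n\bot$, they give
completeness of $\GL+\Box^n\bot$, which is the logic of such a theory
(cf.~\cite{Vis84}). Indeed, a countermodel to $\Box^n\bot\to\varphi$ has height
$h<n$, and then $\T_h$ is consistent. Setting (I) contains Pakhomov's
conjecture.

For $l\le k$ and $i<m$ let
\[
\J_{k,l}^{i,m}\leftrightharpoons\exists x\,\bigl(\Least_k(x)\land
\lev(x)\equiv i\ (\mathrm{mod}\ m)\land\lnot\Con_l(G(G(x)))\bigr).
\]
If $l=k$, the last conjunct follows from the first. Put $\C_r\leftrightharpoons
\top$. For a non-leaf $a$, list its immediate successors as $b_0,\dots,b_n$,
with $h(b_n)=h(a)-1$, and put
\[
\C_{b_i}\leftrightharpoons\J^{i,n+1}_{h(a)-1,\,h(b_i)}\quad(i<n),\qquad
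\C_{b_n}\leftrightharpoons\Box^{h(a)}\bot\land\bigwedge_{i<n}\lnot\C_{b_i}.
\]
Finally, let
\[
\D_a\leftrightharpoons\bigwedge_{b\preceq a}\C_b,\qquad
\F_a\leftrightharpoons\D_a\land\Diamond^{h(a)}\top,\qquad
f_{\mathbf M}(v)\leftrightharpoons\bigvee_{\mathbf M,a\Vdash v}\F_a.
\]
For $G=\exp$ this is the definition of \cite{Pak17}, with $\T$ in place of
$\PA$.

\begin{lemma}\label{embed}
The theory $\St$ proves the following:
\begin{enumerate}
\item exactly one of the sentences $\F_a$ holds;
\item $\F_a\land\Box^{h+1}\bot\to\Box\bigvee_{a\prec b}\F_b$;
\item $\F_a\to\Diamond\F_b$, whenever $a\prec b$.
\end{enumerate}
\end{lemma}

The theorem follows from the lemma in the usual way.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $f=f_{\mathbf M}$ and $H=\Box^{h+1}\bot$. We show by induction on $\psi$
that $\St+H+\F_a$ proves $f(\psi)$ if $a\Vdash\psi$, and proves
$\lnot f(\psi)$ otherwise. Variables are handled by item 1, and the Boolean
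steps are immediate.

Let $\psi$ be $\Box\chi$. Since $\St\subseteq\T$ and $\St\vdash H\to\Box H$,
every theorem of $\St+H$ may be put under $\Box$ within $\St+H$. If
$a\Vdash\Box\chi$, we thus have $\Box(\F_b\to f(\chi))$ for all $b\succ a$,
and item 2 gives $\Box f(\chi)$. Otherwise we have
$\Box(\F_b\to\lnot f(\chi))$ for some $b\succ a$, and item 3 gives
$\lnot\Box f(\chi)$.

As $\F_r$ is equivalent to $\Diamond^h\top$, the first claim follows. If
$\T_h$ is consistent, then so is $\T_h+H$, by G\"odel's Second Incompleteness
Theorem. This theory refutes $f(\varphi)$.
\end{proof}

The main ingredient of Lemma~\ref{embed} is the next statement, which takes
the place of the Injecting Inconsistencies Theorem.

\begin{lemma}\label{inject}
Let $d$ be sufficiently large, as in Theorem~\ref{main}. For all
$l\le k\le h$ and $i<m$,
\[
\St\vdash\Con(\T_k)\to\Con(\T_l+\J^{i,m}_{k,l}).
\]
\end{lemma}

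\begin{proof}[Proof of Lemma~\ref{embed}]
We reason in $\St$. Let $a$ have immediate successors $b_0,\dots,b_n$, and let
$k=h(a)-1$. By bounded minimization, $\Box^{h(a)}\bot$ is equivalent to
$\exists x\,\Least_k(x)$. So the $\C_{b_i}$ are pairwise incompatible, and
their disjunction is equivalent to $\Box^{h(a)}\bot$. Hence $\D_a$ splits into
the exclusive cases $\F_a,\D_{b_0},\dots,\D_{b_n}$. For a leaf, $\D_a$ is
equivalent to $\F_a$. Induction from the leaves gives item 1, and also
\begin{equation}\label{split}
\D_a\land\Box^{h(a)}\bot\leftrightarrow\bigvee_{a\prec b}\F_b.
\end{equation}

The sentence $\C_{b_n}$ is equivalent to
\[
\exists x,z\,\Bigl(\Least_k(x)\land z=G(G(x))\land\bigwedge_{i<n}
\bigl(\lev(x)\not\equiv i\ (\mathrm{mod}\ n+1)\lor\Con_{h(b_i)}(z)\bigr)\Bigr).
\]
Thus every $\C_b$ is equivalent to a sentence built by $\land,\lor,\exists$
from formulas covered by (F2) or (F4). Therefore $\C_b\to\Box\C_b$ and
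$\D_b\to\Box\D_b$.

For $a\ne r$, the sentence $\C_a$ implies $\Box^{h(a)+1}\bot$, directly from
its definition. So for every $a$, the premise of item 2 implies
$\Box(\D_a\land\Box^{h(a)}\bot)$. Now item 2 follows from \eqref{split}.

Since $\Diamond\Diamond A\to\Diamond A$, it is enough to prove item 3 for an
immediate successor $b=b_i$. Assume $\F_a$. Then $\Con(\T_k)$ holds, and
Lemma~\ref{inject} gives
$\Diamond(\Diamond^{h(b)}\top\land\J^{i,n+1}_{k,h(b)})$. For $i<n$ the second
conjunct is $\C_b$, and for $i=n$ it provably implies $\C_b$. Together with
$\Box\D_a$ this gives $\Diamond\F_b$.
\end{proof}

To prove Lemma~\ref{inject}, we first show that a consistent theory has no
short proof that its consistency up to $x$ extends to $G(x)$. ``For all large
$x$'' means for all $x$ above a standard number, which may depend on all the
other standard data.

\begin{lemma}\label{gap}
Let $\U=\T+A$ and $s\ge1$. If $d$ is sufficiently large, then $\St$ proves the
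following for all large $x$: if
\[
\Con_\U(\num{x})\to\Con_\U(G(\num{x}))
\]
has a $\U$-proof $\le g_s(x)$, then $\U$ is inconsistent. In \textup{(II)} the
required size of $d$ does not depend on $A$.
\end{lemma}

\begin{proof}
By (F1)--(F3) there is $s'\ge s$ such that, provably in $\B$ for large $x$,
the sentence $\Con_\U(\num{x})$ and all true inequalities
$\num{x}\ge\num{u}$ have $\U$-proofs $\le g_{s'}(x)$. Instantiation and modus
ponens are polynomial-time operations on proofs. So there is $t$ such that,
provably in $\B$ and for arbitrary formulas $P,Q,R$, from $\U$-proofs
$\le g_{s'}(x)$ of
\begin{equation}\label{four}
\forall v\,(v\ge\num{u}\land Q(v)\to R(v)),\quad \num{x}\ge\num{u},\quad
P(\num{x}),\quad P(\num{x})\to Q(\num{x})
\end{equation}
one obtains a $\U$-proof $\le g_t(x)$ of $R(\num{x})$. By the Diagonal Lemma,
take $\gamma$ with
\[
\B\vdash\gamma(v)\leftrightarrow\lnot\exists y\le g_t(v)\,
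\Prf_\U(y,\gn{\gamma(\dot v)}).
\]
If $\gamma(v)$ fails, then $\U$ proves $\gamma(\num{v})$, and by (F2) it also
proves $\lnot\gamma(\num{v})$. Hence
\begin{equation}\label{godel}
\B\vdash\lnot\gamma(v)\to\lnot\Con(\U).
\end{equation}
By (F1) there is $c$ such that $\B$ proves
$\Con_\U(g_c(v))\to\gamma(v)$ for all large $v$. So far nothing has depended
on $d$. In (II) we carry the code of $A$ as a second variable of $\gamma$, so
that $s',t,c$ do not depend on $A$ either.

In (I), $\EA$ proves $G(v)\ge g_c(v)$ for all large $v$. In (II) and (III) the
same holds in $\St$ once $d\ge c$. Hence for some standard $u$ there is a
standard $\U$-proof $p$ of
\[
\forall v\,(v\ge\num{u}\land\Con_\U(G(v))\to\gamma(v)).
\]
Now reason in $\St$. Let $x\ge\max(u,p)$ be large and satisfy the hypothesis
of the lemma. Take $\Con_\U(v)$, $\Con_\U(G(v))$, $\gamma(v)$ for $P,Q,R$. All
four sentences in \eqref{four} have proofs $\le g_{s'}(x)$. So
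$\gamma(\num{x})$ has a proof $\le g_t(x)$, that is, $\gamma(x)$ is false. By
\eqref{godel}, $\U$ is inconsistent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{inject}]
We will twice assemble a proof by a fixed sequence of polynomial-time
operations, starting from a given proof $\pi$ and from proofs supplied by (F2)
and (F4). Both times we bound the result by $g_s$ of a number exceeding $\pi$,
$d$, $m$ and the codes of the additional axioms. By (F1) and the uniformity
noted in Section~\ref{prelim}, one $s$ suffices for both uses. It does not
depend on $d,i,m$, and in (II) it does not depend on $h$. We fix $d$ by
Lemma~\ref{gap} for this $s$ and for $\U=\T_0,\dots,\T_h$. Congruences are
modulo $m$, and we omit the superscripts of $\J$.

\emph{Case $l=k$.} Let $v$ be a marker with $\lev(v)\equiv i$, and suppose
that $\Con_k(v)$ and $\lnot\Con_k(G(v))$. Then the least $\T_k$-proof $x$ of
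$\bot$ satisfies $v\le x<G(v)$. So $\lev(x)=\lev(v)$, and $\J_{k,k}$ holds.
This argument is available in $\T_k$.

Now reason in $\St$, and suppose that $\T_k\vdash\lnot\J_{k,k}$. Then there is
a $\T_k$-proof $\pi$ of
\[
\forall v\,\bigl(v\text{ is a marker}\land\lev(v)\equiv i\to
(\Con_k(v)\to\Con_k(G(v)))\bigr).
\]
Choose a large marker $v>\pi$ with $\lev(v)\equiv i$. It exists in $\St$,
because such a marker above a given number is reached from the last marker not
exceeding that number by at most $m$ applications of $G$. Instantiate $\pi$ at
$\num{v}$, and prove the two premises by (F2). This gives a $\T_k$-proof
$\le g_s(v)$ of $\Con_k(\num{v})\to\Con_k(G(\num{v}))$. By Lemma~\ref{gap},
$\T_k$ is inconsistent.

\emph{Case $l<k$.} The sentence $\lnot\J_{k,l}$ is $\St$-equivalent to
\[
\theta\leftrightharpoons\forall x,z\,\bigl(\Prf_k(x,\gn{\bot})\land\Con_k(x)
\land\lev(x)\equiv i\land z=G(x)\to\Con_l(G(z))\bigr).
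\]
We claim that, for some standard $x_0$, the theory $\St$ proves
\begin{equation}\label{star}
\Prf_l(\pi,\gn{\theta})\land\Least_k(x)\land\lev(x)\equiv i\land
x\ge\max(\pi,x_0)\to\lnot\Con(\T_l).
\end{equation}
Assume the premise and put $z=G(x)$. Instantiate $\pi$ at $\num{x},\num{z}$.
The four premises of $\theta$ are true. We prove the second by (F4) and the
others by (F2), in each case within a bound $g_c(z)$. So we obtain a
$\T_l$-proof of $\Con_l(G(\num{z}))$, and from it a $\T_l$-proof $\le g_s(z)$
of $\Con_l(\num{z})\to\Con_l(G(\num{z}))$. Lemma~\ref{gap}, applied at $z$,
gives \eqref{star}.

Now reason in $\St$, and suppose that $\T_l+\J_{k,l}$ is inconsistent. Let
$\pi$ be a $\T_l$-proof of $\theta$, and put $u=\max(\pi,x_0)$. The theory
$\T_k$ proves
\begin{itemize}
\item the universal closure of \eqref{star}, since $\St\subseteq\T_k$;
\item $\Prf_l(\num{\pi},\gn{\theta})$, by (F2);
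\item $\Con_k(\num{u})$, by (F3), and so
$\forall x\,(\Least_k(x)\to x\ge\num{u})$;
\item $\Con(\T_l)$, since $l<k$.
\end{itemize}
Therefore $\T_k\vdash\lnot\J_{k,k}$. By the first case, $\T_k$ is
inconsistent.
\end{proof}

The proof of Theorem~\ref{main} is complete. We next remove the dependence of
the evaluation on $\varphi$. With self-referential sentences this is the
uniform completeness theorem of Artemov, Avron, Boolos, Montagna and Visser
(see \cite{Boo95}).

\begin{theorem}\label{uniform}
Let $\T\supseteq\EA$ be elementarily presented and of infinite height. Then
the evaluation $f$ defined below, which uses no fixed points, satisfies
$\GL\vdash\varphi\iff\T\vdash f(\varphi)$ for all $\varphi$.
\end{theorem}

The theory $\V=\T+\{\Diamond^k\top\mid k\in\mathbb N\}$ is consistent and
elementarily presented. Fix $d$ for $\T$ and $d'$ for $\V$, as in
setting~(II), and put
\[
\Sel(e)\leftrightharpoons\exists x\,\bigl(\Least_{\V_0}(x)\land
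\lfloor(\log^\star x)/d'\rfloor\equiv2^e\ (\mathrm{mod}\ 2^{e+1})\bigr).
\]
Let $\mathbf M_0,\mathbf M_1,\dots$ be an elementary enumeration of the finite
tree models in which only finitely many variables are anywhere true. The
sentence $f_{\mathbf M_e}(v_j)$ is a Boolean combination of
$\Sigma_1$-sentences, computed elementarily from $e$ and $j$. So the
$\Sigma_1$ truth definition of $\EA$ gives a formula $\mathsf{Val}$ with
$\EA\vdash\mathsf{Val}(\num{e},\num{j})\leftrightarrow f_{\mathbf M_e}(v_j)$
for all $e,j$. We put
\[
f(v_j)\leftrightharpoons\exists e\,(\Sel(e)\land\mathsf{Val}(e,\num{j})).
\]

\begin{proof}
Only completeness needs proof. Let $\varphi$ fail at the root of
$\mathbf M_e$, of height $h$, and write $E$ for $\Sel(\num{e})$. Provably in
$\EA$, at most one number satisfies $\Sel$, and $E\to\Box E$. By induction on
$\psi$ it follows that
$\EA+E\vdash f(\psi)\leftrightarrow f_{\mathbf M_e}(\psi)$.

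Apply Lemma~\ref{inject} to $\V$ with $k=l=0$. As $\EA$ is sound, $\V+E$ is
consistent, and hence so is $\T_h+E$. By the Second Incompleteness Theorem,
$\T_h+E$ is consistent with $\Box(E\to\Box^h\bot)$. Since $E\to\Box E$, the
theory $\T_h+E+\Box^{h+1}\bot$ is consistent. By Theorem~\ref{main} it refutes
$f_{\mathbf M_e}(\varphi)$, and so it refutes $f(\varphi)$.
\end{proof}

\section{Bounded Arithmetic}

In this section $\T=\BA$, and $\Box_nA$ says that $A$ has a $\BA$-proof of
length at most $n$. Consider the following $\Pi_1$-statements, for some fixed
numbers $n_0$ and $e$.
\begin{enumerate}
\item[(P)] For all $n\ge n_0$, the sentence $\lnot\Box_{\num{n}}\Box\bot$ has
no $\BA$-proof of length at most $n^{\log^\star n}$.
\item[(D)] For all $m\ge2$ and all sentences $A$ of length at most $m$, one of
$\lnot\Box_{\num{m}}A$ and $\lnot\Box_{\num{m}}\lnot A$ has a $\BA$-proof of
length at most $m^e$.
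\end{enumerate}
Statement (P) is a quantitative form of Pudl\'ak's conjecture that a theory
has no polynomial-size proofs of the finite consistency statements for its
extension by its own consistency \cite{Pud86,Pud17}. It is incompatible with
$(\Sigma)$, by (F1).

By (F3), the disjunction of the two sentences in (D) has polynomial-size
proofs. So (D) is an instance of the feasible disjunction property. We do not
put (D) forward as a conjecture. Indeed, the version of this property with
arbitrarily many disjuncts fails for strong proof systems under hardness
assumptions \cite{Kra26}. We know of no refutation of (D) itself.

For $k\ge1$ let $\Phi_k$ be the modal formula
\[
\Box(\Box\Box\bot\to\Box v\lor\Box\lnot v)\to
\Box^k\bigl(\Box(\Box v\to\Box^k\bot)\lor\Box(\Box\lnot v\to\Box^k\bot)\bigr).
\]
No $\Phi_k$ is a theorem of $\GL$. To see this, take a chain
$w_0\prec\dots\prec w_k$, and place above $w_k$ two incomparable chains of
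$k+1$ worlds each. Make $v$ true on the first of them and false on the second.
All worlds of height at most $1$ lie on these two chains, so the premise of
$\Phi_k$ holds at $w_0$. The lowest worlds of the two chains have height $k$,
so both disjuncts fail at $w_k$. Hence $\Phi_k$ fails at $w_0$.

\begin{theorem}\label{bounded}
\begin{enumerate}
\item If $(\Sigma)$ holds, then the provability logic of $\BA$ is $\GL$.
\item If $\EA^+$ proves \textup{(P)} and \textup{(D)}, then for some $k$ the
theory $\BA$ proves $f(\Phi_k)$ for every evaluation $f$. In this case the
provability logic of $\BA$ is strictly larger than $\GL$.
\end{enumerate}
\end{theorem}

Item 1 is Theorem~\ref{main} in setting (III), since $\BA$ is sound. For
item 2 we need the following lemma, which is proved in Appendix~\ref{appA}.

\begin{lemma}\label{transfer}
Let $\rho(\vec x)$ be an $\exists\Sigma^b_1$-formula and $\tau(\vec x)$ a
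$\Sigma_1$-formula. If $\EA^+\vdash\rho\to\tau$, then
$\BA\vdash\rho(\vec x)\to\Box^k\tau(\dot{\vec x})$ for all sufficiently large
$k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{bounded}, item 2]
The theory $\EA^+$ proves cut elimination. Hence it proves the consistency of
$\BA$ and Parikh's theorem for $\BA$ (see \cite{WP87,HP93,Bus98}). We reason in
$\EA^+$, with $A$ ranging over sentences. Write $\alpha(A)$ for
$\Box\Box\bot\to\Box A\lor\Box\lnot A$.

If $\BA\vdash\alpha(A)$, then Parikh's theorem gives $c\ge1$ and a $\BA$-proof
$w$ of
\begin{equation}\label{cover}
\forall n\ge2\,\bigl(\Box_n\Box\bot\to\Box_{n^c}A\lor\Box_{n^c}\lnot A\bigr),
\end{equation}
where $n^c$ is written as a $c$-fold product. Fix any such $c$ and $w$. We say
that $A'\in\{A,\lnot A\}$ is \emph{excluded at $n$} if, for $m=n^c$, the
sentence $\lnot\Box_{\num{m}}A'$ has a $\BA$-proof of length at most $m^e$. By
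(D), at every $n\ge w$ at least one of $A,\lnot A$ is excluded.

Let $n\ge w$. Suppose that one of $A,\lnot A$ is excluded at $n$ and the other
at $n+1$. Combine the two excluding proofs with $w$, with the evaluation of
$\num{n}^c$, and with the monotonicity of $\Box_m$ in $m$. The result is a
$\BA$-proof of $\lnot\Box_{\num{n}}\Box\bot$. Its length is polynomial in
$(n+1)^{ce}$, and so is at most $n^{qc}$ for a standard constant $q$.

Call $n$ \emph{high} if $n\ge\max(w,n_0)$ and $\log^\star n\ge qc$. High
numbers exist, since $\exp^\star$ is total. By (P), the situation just
described is impossible for high $n$. So if $A'$ is excluded at a high $n$,
then it is excluded at $n+1$, and by elementary induction at all larger
numbers. It follows that $\BA\nvdash A'$. Otherwise, for a large enough $m$,
the theory $\BA$ would prove both $\Box_{\num{m}}A'$ and its negation.

Let $\sigma(A,A')$ say that $A'\in\{A,\lnot A\}$ and that there are $c$, a
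proof $w$ of \eqref{cover}, and a high $n$ at which $A'$ is excluded. This is a
$\Sigma_1$-condition. By padding the witness, we express it by an
$\exists\Sigma^b_1$-formula, up to equivalence in $\EA$. We have shown that
$\EA^+$ proves
\[
\Box\alpha(A)\to\sigma(A,A)\lor\sigma(A,\lnot A)\qquad\text{and}\qquad
\sigma(A,A')\land\Box A'\to\bot,
\]
with $A,A'$ as free variables. By Lemma~\ref{transfer} there is one $k\ge1$
such that, for every sentence $A$ and $A'\in\{A,\lnot A\}$,
\begin{align*}
\BA&\vdash\Box\alpha(A)\to\Box^k(\sigma(A,A)\lor\sigma(A,\lnot A)),\\
\BA&\vdash\sigma(A,A')\to(\Box A'\to\Box^k\bot).
\end{align*}
By (F2), $\BA\vdash\sigma(A,A')\to\Box\sigma(A,A')$. So the second line gives
\[
\BA\vdash\sigma(A,A')\to\Box(\Box A'\to\Box^k\bot).
\]
Using this under $\Box^k$ in the first line, we obtain $f(\Phi_k)$ for
$f(v)=A$.
\end{proof}

\section{Conclusions}

Fixed-point-free evaluations give Solovay's theorem, and its uniform version,
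for all elementarily presented extensions of $\EA$ of infinite height. For the
finitely axiomatizable ones, the evaluations of \cite{Pak17} need no change at
all. We do not know whether the step function $\exp$ suffices for every
polynomial-time presentation, that is, whether small reflection can be dropped
from setting (I).

The provability logic of $\BA$ remains undetermined. It was known that a
negative answer would show $\BA$ not to prove its own $\Sigma_1$-completeness.
By Theorem~\ref{bounded}, it would even refute $(\Sigma)$. The same theorem
shows that a positive answer has a price as well: it would establish that
$\EA^+$ does not prove the conjunction of (P) and (D). The formulas $\Phi_k$
are concrete test cases. Our argument for them uses (D) only for sentences $A$
with $\BA\vdash\Box\Box\bot\to\Box A\lor\Box\lnot A$, and it would be
interesting to understand this special case.

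\appendix

\section{Transfer to Bounded Arithmetic}\label{appA}

We prove Lemma~\ref{transfer}. Here $\Box$ is provability in $\BA$, and
${\downarrow}$ means ``is defined''. The idea that numerals are small inside a
box is well known from the work of Wilkie and Paris, Pudl\'ak, and Visser.

Solovay's method of shortening cuts (see \cite{WP87,HP93}) gives definable
cuts $I_0,I_1,\dots$ such that $\BA$ proves that each $I_j$ is closed under
$+$ and $\cdot$, and that $x\in I_{j+1}$ implies that $\exp(x)$ exists and
lies in $I_j$. The formulas and the proofs are constructed elementarily in
$j$. For fixed $j$, a proof of $\num{x}\in I_j$ is built in polynomial time
along the binary digits of $x$. Also, $0\in I_x$ implies that $\exp^\star(x)$
exists. Hence
\[
\BA\vdash\forall x\,\Box(\exp^j(\dot x){\downarrow})\quad\text{for each }j,
\qquad
\EA\vdash\forall x\,\Box(\exp^\star(\dot x){\downarrow}).
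\]

\begin{proof}[Proof of Lemma~\ref{transfer}]
We may assume that there is one free variable. Write $\rho(x)$ as
$\exists y\,\rho_0(x,y)$ with $\rho_0\in\Sigma^b_1$. For some $j\ge1$,
\begin{equation}\label{compact}
\BA\vdash\rho_0(x,y)\land(\exp^\star)^j(x+y+3){\downarrow}\to\tau(x).
\end{equation}
Otherwise, by compactness, some model of $\BA$ has elements $x,y$ with
$\rho_0(x,y)$ and $\lnot\tau(x)$ for which all these iterates exist. The
initial segment that the iterates determine is a model of $\EA^+$. It still
satisfies $\rho_0(x,y)$ and $\lnot\tau(x)$, contrary to the hypothesis.

The same argument, with $\exp$ and $\EA$ in place of $\exp^\star$ and $\EA^+$,
gives $j'$ such that
$\BA\vdash\exp^{j'}(x){\downarrow}\to\Box(\exp^\star(\dot x){\downarrow})$.
Since $\BA\vdash\forall x\,\Box(\exp^{j'}(\dot x){\downarrow})$, we get
$\BA\vdash\forall x\,\Box\Box(\exp^\star(\dot x){\downarrow})$. The graph of
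$\exp^\star$ is polynomial-time, so by (F2) its true instances persist under
$\Box$. Iterating, we obtain
\[
\BA\vdash\forall x\,\Box^{2j}\bigl((\exp^\star)^j(\dot x){\downarrow}\bigr).
\]
By (F2) again, $\rho_0(x,y)$ implies $\Box^{2j}\rho_0(\dot x,\dot y)$. Using
\eqref{compact} under $\Box^{2j}$, we get
$\BA\vdash\rho(x)\to\Box^{2j}\tau(\dot x)$. Larger numbers of boxes follow
from $\Box A\to\Box\Box A$.
\end{proof}

\section{Dependence of the Scale on the Presentation}\label{appB}

We show that no fixed $d$ works in setting (II), even for $\PA$. In
particular, the original sentences, with $d=1$, do not work for all elementary
presentations.

Fix $d\ge1$, and let $\T$ be $\PA$ with its usual presentation. Let $N_j$ be
the sentence $\num{t}\ne\num{t}$, where $t=\exp^\star(j)$. Choose a multiple
$j_0$ of $2d$ so large that, provably in $\EA$, for $j\ge j_0$ both the code
of $N_j$ and the code of the obvious derivation of $\bot$ from $N_j$ have
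$\log^\star$ equal to $j$. Define $\T'$ by adding $N_j$ as an axiom whenever
$j\ge j_0$ is a multiple of $2d$ and $\T_0$ has a proof $y$ of $\bot$ with
$\log^\star y<j+2d$. This presentation is elementary. In the standard model it
defines the usual axioms of $\PA$.

Reason in $\EA$, and suppose that $\T'_0$ is inconsistent. Then $\T_0$ is
inconsistent too, whether or not a new axiom is used. Let $i$ be $\log^\star$
of the least $\T_0$-proof of $\bot$. We have $i\ge j_0$, as this amounts to a
true bounded sentence. Put $j=2d\lfloor i/2d\rfloor$. Then $N_j$ is a new
axiom, and no $N_{j'}$ with $j'<j$ is one. So the least $\T'_0$-proof $x$ of
$\bot$ has $\log^\star x=j$, and $\lfloor(\log^\star x)/d\rfloor$ is even.

Now take the tree consisting of a root and two leaves $b_0,b_1$. For $\T'$ and
$G=\exp^d$, we have just shown that $\EA$ refutes $\F_{b_1}$. If $v$ is true
only at $b_1$, then $\Box\lnot v$ fails at the root, but its evaluation is
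provable in $\T'$. So the conclusion of Theorem~\ref{main} fails for this $d$.

\end{document}
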